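\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\coz}{coz}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Bor}{Bor}
\newcommand{\W}{\mathbf{W}}
\newcommand{\BB}{\mathfrak{B}}
\newcommand{\Sig}{\boldsymbol{\Sigma}^0}
\newcommand{\Pig}{\boldsymbol{\Pi}^0}
\newcommand{\res}{\mathbin{\upharpoonright}}

\begin{document}
\title[The Pointfree Baire Order Problem]{The Pointfree Baire Order Problem\\
for Unital Archimedean $\ell$-Groups}
\author{Claude}
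\date{Autonomous unpublished manuscript}
\keywords{archimedean $\ell$-group, pointwise completion, Baire order,
$P$-frame reflection, $\kappa$-frame, congruence tower}
\subjclass[2020]{06D22, 06F20; 03E15, 26A21}

\begin{abstract}
An archimedean lattice-ordered group $G$ with weak unit has a pointwise
$\sigma$-completion, which is also its functorial epicompletion. It can be built
from the continuous functions on the Madden locale of $G$ by repeatedly taking
pointwise limits of sequences. The number of steps required is the Baire order
of $G$. It is at most $\omega_1$, and we determine which values it takes.

If $G$ is separable, for instance countably generated, the only values are $0$,
$1$ and $\omega_1$. Our main theorem is that, without separability, every ordinal
$\alpha\le\omega_1$ occurs. Likewise, the iterative construction of the $P$-frame
reflection of a Lindel\"of frame can stop at any prescribed stage
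$\alpha\le\omega_1$.

Finally, we solve the same problem for every regular uncountable cardinal
$\kappa$. Madden showed that the congruence tower of a $\kappa$-frame becomes
boolean by stage $\kappa$. We show that it can first do so at any stage
$\alpha\le\kappa$. All the results are theorems of ZFC.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

If one starts with the continuous real-valued functions on a space and repeatedly
adjoins the pointwise limits of sequences, the process halts after at most
$\omega_1$ steps. The Baire order problem asks where it can halt. On a compact
Hausdorff space the number of steps is $0$, $1$ or $\omega_1$ (\cite{Meyer}). For
separable metrizable spaces the answer depends on set theory. Kunen proved from
the continuum hypothesis that every value occurs, and Miller proved it consistent
that only those three do; both results are in \cite{Miller}.

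Our concern is the pointfree form of this problem. Let $\W$ be the category of
archimedean $\ell$-groups with designated weak unit. Ball, Hager and
Walters-Wayland (\cite{BHW}) defined pointwise suprema in $\W$, showed that they
are the suprema preserved by all morphisms, and identified the pointwise
$\sigma$-complete objects with the epicomplete ones. Thus every $G$ has a
pointwise $\sigma$-completion $\beta G$. Ball (\cite{Ball}) went on to show that
this completion is reached through a hierarchy of Baire classes, as in the
classical theory. The length of the hierarchy is the \emph{Baire order} of $G$.
It is a basic measure of how far $G$ is from being pointwise $\sigma$-complete,
but we have found in the literature no example with order strictly between $1$
and $\omega_1$.

The classical examples do not supply one. The completion $\beta G$ is free, and
the Baire functions on a space form only a quotient of it. The same is true of
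Kunen's boolean algebras generated in exactly $\alpha$ steps (\cite{Miller}): they
are quotients of the free objects that concern us. A hierarchy may well collapse
in a quotient without collapsing upstairs. In fact we show in Theorem
\ref{Thm:sep} that a separable $\W$-object always has order $0$, $1$ or
$\omega_1$. Even $\mathcal{C}\mathbb{Q}$ has order $\omega_1$.

It would be natural to expect this trichotomy in general. Our main result,
Theorem \ref{Thm:main}, says that the opposite is true: \emph{every ordinal
$\alpha\le\omega_1$ is the Baire order of some $\W$-object.} The examples are
vector lattices of real-valued functions, of cardinality $2^{\aleph_0}$.

Behind this lies a question about lattices. If one freely complements the
elements of a $\kappa$-frame, and iterates, one obtains its congruence tower.
Madden (\cite{Madden}) proved that the tower is boolean by stage $\kappa$; see
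also \cite{Manuell}, and \cite{Chen}, where the tower is studied as a Borel
hierarchy. We prove in Theorem \ref{Thm:kappa} that \emph{for every regular
uncountable $\kappa$ and every $\alpha\le\kappa$ there is a regular $\kappa$-frame
whose tower first becomes boolean at stage $\alpha$.} The corresponding tower for
frames is the assembly tower, studied in \cite{BM}, \cite{Wilson} and
\cite{Plewe}. Our method needs a bound on the size of joins, and we prove nothing
about that case.

Several ingredients are borrowed. The tree and the rank lemma of Subsection
\ref{Sub:tree} are those of Kunen and Miller (\cite{Miller}), and are close to
Steel's tagged trees (\cite{Steel}). The use of a game to find a compact set on
which a Borel set keeps its complexity goes back to Wadge and to Louveau and Saint
Raymond (\cite{LSR}). Harrington's construction of highly generic implicitly
definable reals (\cite{Harrington}) suggested that examples might exist, though
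we do not use it. The proof of Theorem \ref{Thm:sep} follows an argument of
Kechris and Solecki (\cite{KS}). What we add is a form of the game which preserves
any given finite amount of information, uniformly in parameters, and a way of
applying it $\omega_1$ times in succession.

Here is the plan. Section \ref{Sec:prelim} fixes notation, and Section
\ref{Sec:account} recalls the structure of the pointwise $\sigma$-completion.
Baire order is defined in Section \ref{Sec:defined}, and computed for separable
objects in Section \ref{Sec:sep}. Section \ref{Sec:tree} is the technical center
of the paper; the game is played in Subsection \ref{Sub:game}. In Section
\ref{Sec:realized} we build the examples, first for $\sigma$-frames and
$\W$-objects in Subsection \ref{Sub:main} and then for $\kappa$-frames in
Subsection \ref{Sub:kappa}.

\section{Preliminaries}\label{Sec:prelim}

Throughout, $\kappa$ is a regular uncountable cardinal. A \emph{$\kappa$-frame} is
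a bounded lattice in which subsets of size less than $\kappa$ have joins, and
finite meets distribute over these joins. Morphisms preserve this structure. A
$\kappa$-frame is \emph{regular} if each element is the join of fewer than
$\kappa$ elements rather below it. When $\kappa=\omega_1$ we speak of
\emph{$\sigma$-frames}. We write $\mathcal{O}Y$ and $\Bor Y$ for the open and the
Borel subsets of a space $Y$, and $\Sig_\gamma$ and $\Pig_\gamma$ for the usual
Borel classes.

For $\W$ and the Madden representation we follow \cite{BHW}. We refer to
\cite{Madden} for $\kappa$-frames and to \cite{Jech} for boolean-valued models,
which appear only in Subsection \ref{Sub:kappa}. From descriptive set theory we
need the following facts, all of them in \cite{Kechris}.

\begin{enumerate}
\item[(D1)] A Polish topology remains Polish if a closed set is declared open.
Countably many Polish topologies, all finer than a given one, generate a Polish
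topology. Countably many Borel sets can be made clopen by passing to a finer
Polish topology (Section 13).
\item[(D2)] A continuous injection between Polish spaces takes Borel sets to Borel
sets. So a finer Polish topology has the same Borel sets (Section 15).
\item[(D3)] For each $\gamma<\omega_1$ some Borel subset of $2^\omega$ is not
$\Sig_\gamma$. If $S$ is a $\Sig_\gamma$ subset of a product of two Polish spaces,
then the set of points at which $S$ has nonmeager section is $\Sig_\gamma$
(Section 22).
\item[(D4)] A real function on a separable metrizable space is of Baire class
$\gamma$ iff it is $\Sig_{\gamma+1}$-measurable (Section 24).
\item[(D5)] Games on a countable set with Borel payoff are determined (Martin's
Theorem, Section 20).
\end{enumerate}

\section{A short account of the pointwise $\sigma$-completion}\label{Sec:account}

The material of this section is known. We include a proof of Lemma
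\ref{Lem:polish} because our examples depend on its exact form.

\subsection{The boolean reflection}

Every $\kappa$-frame $A$ is a sub-$\kappa$-frame of a boolean $\kappa$-frame
$\BB A$, which it generates as such, and every morphism from $A$ to a boolean
$\kappa$-frame extends uniquely over $\BB A$ (\cite{Madden}). Put $\Sigma_1A=A$.
For $\gamma>1$, let $\Sigma_\gamma A$ consist of the joins in $\BB A$ of fewer
than $\kappa$ elements of the form
\[
a\wedge\neg b,\qquad a,b\in\Sigma_\delta A,\quad \delta<\gamma .
\]
These classes form an increasing chain of sub-$\kappa$-frames, and
$\Sigma_\kappa A=\BB A$. The class $\Sigma_{1+\gamma}A$ is stage $\gamma$ of the
congruence tower of $A$, in which all elements are freely complemented at
successor stages and colimits are taken at limit stages (\cite{Madden},
\cite{Chen}).

\subsection{The completion}

For a regular $\sigma$-frame $A$, the frame $\mathcal{H}A$ of $\sigma$-ideals is
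regular and Lindel\"of, and $\coz\mathcal{H}A\cong A$. The $\W$-object
$\mathcal{RH}A$ may be identified with the set of $\sigma$-frame maps
$\mathcal{O}\mathbb{R}\to A$, and we abbreviate it to $\mathcal{R}A$. Its Madden
frame is $\mathcal{H}A$ (\cite{MV}).

Now let $G$ be any $\W$-object, with Madden frame $L$, and put $A=\coz L$. Then
$L\cong\mathcal{H}A$, and the $P$-frame reflection of $L$ is $\mathcal{H}\BB A$
(\cite{BWZ}). By \cite{BHW}, the pointwise $\sigma$-completion of $G$ is
\[
G\le\mathcal{R}A\le\mathcal{R}\BB A=\beta G .
\]
We call $A$ the \emph{cozero $\sigma$-frame of $G$}. Recall that
$f=\bigvee^\bullet f_n$ means that $f(r,\infty)=\bigvee f_n(r,\infty)$ for all
real $r$, and that pointwise meets are defined dually, by left rays.

\subsection{$\sigma$-frames made of Polish pieces}

By a \emph{Polish piece} on a set $Z$ we mean a family
$\{\pi^{-1}(U):U\in\mathcal{O}Y\}$, where $\pi$ maps $Z$ onto a Polish space $Y$.
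A family of pieces is \emph{countably directed} if any countably many of its
members are contained in a single member.

\begin{lemma}\label{Lem:polish}
Let $A$ be the union of a countably directed family of Polish pieces on $Z$. Then
$A$ is a regular $\sigma$-frame, and $\BB A$ is the $\sigma$-algebra of subsets of
$Z$ generated by $A$. For $\gamma<\omega_1$, a set lies in $\Sigma_\gamma A$ iff
it is the preimage of a $\Sig_\gamma$ set in one of the pieces.
\end{lemma}

\begin{proof}
By directedness and the uniqueness of extensions, it is enough to show that for
Polish $Y$ every morphism $h$ from $\mathcal{O}Y$ to a boolean $\sigma$-frame $D$
extends over $\Bor Y$. Fix a complete metric and a countable base $\mathcal{U}$
containing $Y$. A term $t$, built from members of $\mathcal{U}$ by complements and
countable joins, has a value $t^Y\in\Bor Y$ and a value $t^D\in D$. We need only
show that $t^D\ne\bot$ implies $t^Y\ne\emptyset$.

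By the Rasiowa--Sikorski Lemma there is an ultrafilter on $D$ which contains $t^D$
and respects the joins occurring in $t$, as well as the joins
\[
h(U)=\bigvee\{h(U'):U'\in\mathcal{U},\ \overline{U'}\subseteq U,\
\operatorname{diam}U'<1/n\},\qquad U\in\mathcal{U},\ n\ge1 .
\]
The sets $U\in\mathcal{U}$ with $h(U)$ in the ultrafilter form a centered family
with arbitrarily small members. So their closures have exactly one common point
$y$, and the displayed joins show that they are exactly the members of
$\mathcal{U}$ containing $y$. Induction on subterms gives $y\in t^Y$.
\end{proof}

\section{Baire order defined}\label{Sec:defined}

\subsection{Length and order}

\begin{definition}
The \emph{length} of a $\kappa$-frame $A$ is the least $\gamma\ge1$ such that
$\Sigma_\gamma A$ is boolean, i.e., such that $\Sigma_\gamma A=\BB A$.
\end{definition}

Baire classes on a locale were introduced in \cite{Ball}. We shall use the
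following formulation.

\begin{definition}
Let $G$ be a $\W$-object with cozero $\sigma$-frame $A$. An element
$f\in\beta G$ is the \emph{pointwise limit} of a sequence $(f_k)$ if
\[
f={\bigvee_n}^{\bullet}\,{\bigwedge_{k\ge n}}^{\!\bullet}f_k
 ={\bigwedge_n}^{\bullet}\,{\bigvee_{k\ge n}}^{\!\bullet}f_k ,
\]
all these joins and meets existing in $\beta G$. Put
$\mathcal{B}_0G=\mathcal{R}A$, and for $\gamma>0$ let $\mathcal{B}_\gamma G$ be
the set of pointwise limits of sequences from
$\bigcup_{\delta<\gamma}\mathcal{B}_\delta G$. The \emph{Baire order} of $G$ is
the least $\gamma$ such that $\mathcal{B}_\gamma G=\beta G$.
\end{definition}

\subsection{The two notions compared}\label{Sub:compare}

Let $Q=[0,1]^\omega$. Since $\mathcal{O}Q$ is the coproduct of the topologies of
the factors, and every element of a regular $\sigma$-frame $A$ is the cozero of a
function with values in $[0,1]$, each countable subset of $A$ lies in the range of
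a morphism $h:\mathcal{O}Q\to A$. By Lemma \ref{Lem:polish}, $h$ extends to
$\psi:\Bor Q\to\BB A$, and $\psi$ takes $\Sig_\gamma$ into $\Sigma_\gamma A$. Any
countably many elements of $\Sigma_\gamma A$ are images of $\Sig_\gamma$ sets for
a suitable choice of $h$.

\begin{proposition}\label{Prop:LH}
Let $A$ be the cozero $\sigma$-frame of $G$, and let $\gamma<\omega_1$. An element
$f\in\beta G$ lies in $\mathcal{B}_\gamma G$ iff all its values $f(U)$ lie in
$\Sigma_{\gamma+1}A$. Hence the Baire order of $G$ is the least $\gamma\le\omega_1$
for which $\Sigma_{\gamma+1}A=\BB A$.
\end{proposition}

\begin{proof}
The case $\gamma=0$ is the definition. If $f$ is the pointwise limit of elements
$f_k$ of lower classes then, by induction, the $f_k$ take their values in
$\Sigma_\gamma A$, and
\[
f(r,\infty)=\bigvee_n\ \bigvee_{r<s\in\mathbb{Q}}\neg\bigvee_{k\ge n}f_k(-\infty,s)
\ \in\ \Sigma_{\gamma+1}A .
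\]
Left rays are treated dually, and the rays generate $\mathcal{O}\mathbb{R}$.

For the converse choose $\psi$ as above, and $\Sig_{\gamma+1}$ sets
$S_U\subseteq Q$ with $\psi(S_U)=f(U)$ for the rational intervals $U$. Let $Q_0$
be the set of $y$ for which $\{U:y\in S_U\}$ is the set of rational intervals
containing some real number $\varphi(y)$. This condition on $y$ is expressed by
countably many relations among the $S_U$, all of which hold among the $f(U)$. So
$Q_0$ is Borel and $\psi(Q_0)=\top$, and $\psi$ factors through $\Bor Q_0$. By
(D4), $\varphi$ is of Baire class $\gamma$ on $Q_0$. Now $\psi$ induces a map from
the Borel functions on $Q_0$ into $\beta G$ which takes continuous functions into
$\mathcal{R}A$, preserves pointwise limits, and takes $\varphi$ to $f$.

The last assertion follows by considering characteristic functions, and noting
that each $f$ is determined by countably many of its values.
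\end{proof}

\section{Baire order in the separable case}\label{Sec:sep}

\subsection{Only three values}

Call $G$ \emph{separable} if its cozero $\sigma$-frame is countably generated.
This holds if $G$ is countably generated, and if $G=\mathcal{C}Y$ for a separable
metrizable space $Y$.

\begin{theorem}\label{Thm:sep}
A countably generated regular $\sigma$-frame has length $1$, $2$ or $\omega_1$.
Hence a separable $\W$-object has Baire order $0$, $1$ or $\omega_1$.
\end{theorem}

\begin{proof}
Choose $h:\mathcal{O}Q\to A$ onto. Then $\psi$ maps $\Sig_\gamma$ onto
$\Sigma_\gamma A$. Let $\mathcal{I}$ be the $\sigma$-ideal of $\Bor Q$ generated
by the sets $U\smallsetminus U'$ with $h(U)\le h(U')$. It is contained in the
kernel of $\psi$. It is the whole kernel, because the quotient map
$\mathcal{O}Q\to\Bor Q/\mathcal{I}$ factors through $A$, and so its extension
factors through $\BB A$. Note that $\mathcal{I}$ is generated by closed sets.

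Suppose first that every nonempty closed $K\subseteq Q$ has a nonempty relatively
open subset $W$ such that $\mathcal{I}$ contains all the compact subsets of $W$
which are nowhere dense in $K$. Removing such sets one after another, we partition
$Q$ into countably many locally closed sets $W_n$ whose relatively meager Borel
subsets lie in $\mathcal{I}$. By the Baire property, any Borel set agrees on each
$W_n$, modulo $\mathcal{I}$, with a relatively open set. The union of these
relatively open sets is an $F_\sigma$, so the length is at most $2$.

Otherwise there is a nonempty closed $K$ in which every nonempty relatively open
set contains a compact nowhere dense set not in $\mathcal{I}$. For
$s\in(2\times\omega)^{<\omega}$ we choose nonempty relatively open sets
$U_s\subseteq K$ and compact nowhere dense sets $N_s\subseteq U_s$, with
$N_s\notin\mathcal{I}$, subject to two requirements.
\begin{enumerate}
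\item The sets $U_{s^\frown(i,n)}$ have pairwise disjoint closures, contained in
$U_s\smallsetminus N_s$ and of diameter at most $2^{-|s|}$.
\item For each $i<2$, every open set meeting $N_s$ contains the closure of
$U_{s^\frown(i,n)}$ for some $n$.
\end{enumerate}
The countably many demands in (2) can be met one at a time, since $N_s$ is nowhere
dense and misses the finitely many closures already chosen. This scheme defines a
continuous injection $\varphi:2^\omega\times\omega^\omega\to K$. If a closed set
contains the image of a nonempty open subset of $\{a\}\times\omega^\omega$, then
by (2) it contains some $N_s$. Therefore the preimage of any member of
$\mathcal{I}$ is meager in every $\{a\}\times\omega^\omega$.

Let $D\subseteq2^\omega$ be Borel. Then $\varphi[D\times\omega^\omega]$ is Borel
by (D2). If it agrees modulo $\mathcal{I}$ with a $\Sig_\gamma$ set $S$, then $D$
is the set of points at which $\varphi^{-1}(S)$ has nonmeager section, and so $D$
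is $\Sig_\gamma$. By (D3), the length is $\omega_1$.
\end{proof}

\begin{example}
The objects $\mathbb{R}$, $\mathcal{C}(\omega+1)$ and $\mathcal{C}(2^\omega)$ have
orders $0$, $1$ and $\omega_1$, by Lemma \ref{Lem:polish}. If $Y\subseteq Q$ is
not scattered then $\mathcal{C}Y$ has order $\omega_1$, whatever its classical
order may be. For we may take $K$ to be the closure of a nonempty dense-in-itself
subset of $Y$, and no singleton from $Y$ lies in $\mathcal{I}$.
\end{example}

\section{Generic points of a tree}\label{Sec:tree}

In this section we fix an ordinal $\alpha$ with $1\le\alpha<\omega_1$. We describe
a Cantor space $X$ and a notion of meager set, modulo which the Borel hierarchy of
$X$ has length exactly $\alpha+1$. Theorem \ref{Thm:sep} warns us that we cannot
simply factor out the meager sets. Instead we shall map $X$ continuously into any
given comeager set, while disturbing its structure very little.

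\subsection{The tree and its two topologies}\label{Sub:tree}

Let $T$ be a countable well-founded tree whose root $o$ has rank $\alpha$. Nodes
of rank $0$ are \emph{leaves}. Every other node $\nu$ has children
$\nu_0,\nu_1,\dots$. These all have rank $\gamma$ if $\rk\nu=\gamma+1$, and their
ranks increase strictly to $\rk\nu$ if that is a limit. Thus
\begin{quote}
$(*)$\quad a node of rank greater than $\gamma$ has only finitely many children of
rank less than $\gamma$.
\end{quote}

Let $X$ be the set of functions $x:T\to2$ such that, for every $\nu$ which is not
a leaf,
\[
x(\nu)=1\iff x(\nu_n)=0\text{ for all }n .
\]
Such a function is determined by its values on the leaves, and these are
arbitrary. The \emph{coarse} topology of $X$ is that of convergence on the leaves;
it makes $X$ a Cantor space. The \emph{fine} topology is that of convergence on
all nodes; it is Polish, because $X$ is a $G_\delta$ in $2^T$. From now on we
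observe the following convention.
\begin{quote}
\emph{Continuity and the Borel classes refer to the coarse topology of $X$. The
words meager and comeager refer to the fine topology.}
\end{quote}
Put $J_\nu=\{x:x(\nu)=1\}$ and $J=J_o$. By induction, $J_\nu$ is clopen if $\nu$
is a leaf and is $\Pig_{\rk\nu}$ otherwise.

A \emph{condition} is a finite partial function $p:T\to2$ which never gives the
value $1$ to both a node and one of its children. Let $P$ be the set of
conditions, and put $[p]=\{x\in X:p\subseteq x\}$. This set is nonempty. For any
new node may be given the value $0$, and any non-leaf with value $0$ may be given
a child with value $1$; in $\omega$ steps we arrive at a member of $X$. The sets
$[p]$ form a base for the fine topology, and each of them is $\Sig_{\alpha+1}$.

Two conditions are \emph{compatible} if their union is a condition. A condition
has \emph{rank less than $\gamma$} if all the nodes in its domain do. We say that
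$p$ \emph{forces} $S\subseteq X$ if $[p]\smallsetminus S$ is meager.

\begin{lemma}[cf.\ \cite{Miller}]\label{Lem:rank}
Every $\Sig_\gamma$ set $S$ differs by a meager set from a union of sets $[q]$
with $q$ of rank less than $\gamma$. In particular, if $p$ forces $S$ then some
condition of rank less than $\gamma$ is compatible with $p$ and forces $S$.
\end{lemma}

\begin{proof}
This is clear for $\gamma=1$. For the induction step we may assume that $S$ is
$\Pig_\delta$, with $1\le\delta<\gamma$. Given $p$ forcing $S$, let $p'$ be the
restriction of $p$ to the nodes of rank at most $\delta$, augmented by the value
$0$ at every node of rank less than $\delta$ whose parent has rank greater than
$\delta$ and $p$-value $1$. By $(*)$, $p'$ is a condition, and $[p]\subseteq[p']$.
A condition of rank less than $\delta$ which is compatible with $p'$ is compatible
with $p$.

By induction, $X\smallsetminus S$ differs by a meager set from a union of sets
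$[q]$ with $q$ of rank less than $\delta$. These $q$ are incompatible with $p$,
hence with $p'$, so $p'$ forces $S$. Since $S$ has the Baire property, it differs
by a meager set from the union of the sets $[p']$.
\end{proof}

\begin{corollary}\label{Cor:J}
No $\Sig_\alpha$ set differs from $J$ by a meager set.
\end{corollary}

\begin{proof}
Otherwise some $q$ of rank less than $\alpha$ forces $J$. But $q$ may be extended
by giving the root the value $0$.
\end{proof}

\subsection{A fixed point lemma}

Call a finite set $F\subseteq T$ \emph{saturated} if, whenever $\mu,\nu\in F$ and
$\rk\mu>\rk\nu$, all the children of $\mu$ of rank less than $\rk\nu$ lie in $F$.
Every finite set is contained in a saturated one. To see this, go through the
ranks that occur, in decreasing order, and at rank $\gamma$ add the children of
rank less than $\gamma$ of the nodes of rank greater than $\gamma$. Each step adds
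finitely many nodes by $(*)$, and a decreasing sequence of ordinals is finite.

\begin{lemma}\label{Lem:fix}
Let $F$ be saturated, let $a$ be an assignment of values to the leaves in $F$, and
let $s:[a]\to[a]$ be continuous. Then $\{y\in[a]:s(y)\res F=y\res F\}$ is not
meager.
\end{lemma}

\begin{proof}
A \emph{pattern} is a condition with domain $F$ which extends $a$. For distinct
patterns write $v\prec u$ if, at the least rank where they differ, $v\le u$ at
every node of that rank. This is a partial order, being a lexicographic product of
partial orders.

For a pattern $v$ and an ordinal $\gamma$, let $v^\gamma$ be the pattern which
agrees with $v$ on the nodes of rank at most $\gamma$ and which, by recursion on
rank, gives each higher node the value $1$ iff none of its children in $F$ has
received the value $1$. Then, for every pattern $w$,
\begin{equation}\label{Eq:greedy}
w\le v\text{ on the nodes of rank at most }\gamma\quad\Longrightarrow\quad
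w\preceq v^\gamma .
\end{equation}
Indeed, if $w$ and $v^\gamma$ first differ at a rank above $\gamma$, then a node of
that rank with $w$-value $1$ has no child with $v^\gamma$-value $1$.

Call a pattern $u$ \emph{adequate} if $\{y\in[u]:s(y)\res F\preceq u\}$ is not
meager. By \eqref{Eq:greedy} with $\gamma=0$ there is a greatest pattern, and it
is adequate. Let $u$ be a minimal adequate pattern. There are a pattern
$v\preceq u$ and a condition $p\supseteq u$ which forces
$\{y\in[a]:s(y)\res F=v\}$. It is enough to show that $v=u$.

Suppose not. Let $\gamma\ge1$ be the least rank at which $v$ and $u$ differ, and
put $u'=v^\gamma$. Then $u'\prec u$. The set
\[
S=\{y\in[a]:s(y)(\mu)=0\text{ whenever }\mu\in F,\ \rk\mu\le\gamma,\ v(\mu)=0\}
\]
is $\Sig_\gamma$ and is forced by $p$. By \eqref{Eq:greedy},
$s(y)\res F\preceq u'$ for all $y\in S$. Lemma \ref{Lem:rank} provides a condition
$q$ of rank less than $\gamma$ which forces $S$ and is compatible with $p$, hence
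with $u$.

We claim that $q$ is compatible with $u'$. Since $u'$ agrees with $u$ below rank
$\gamma$, the only possible conflict is a node $\mu$ with $u'(\mu)=1$ and a child
$\nu$ of $\mu$ with $q(\nu)=1$. If $\rk\mu\le\gamma$ then $u(\mu)=1$, contrary to
the compatibility of $q$ with $u$. If $\rk\mu>\gamma$ then $\nu\in F$, because $F$
is saturated and has a node of rank $\gamma$. But then $u'(\nu)=u(\nu)=q(\nu)=1$,
which is impossible since $u'$ is a condition. This proves the claim.

The condition $q\cup u'$ now shows that $u'$ is adequate, contradicting the
minimality of $u$.
\end{proof}

\subsection{Mapping into a comeager set}\label{Sub:game}

A \emph{code} is a function $c:\omega\times P\to P$ such that $c(n,p)\supseteq p$
for all $n$ and $p$. The codes form a Polish space $\Xi$ in the product topology.
The set
\[
D_c=\bigcap_n\bigcup_p\,[c(n,p)]
\]
is comeager, and every comeager set contains one of this form. Say that $c$
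\emph{subsumes} $c'$ if each function $c'(n,\cdot)$ occurs among the functions
$c(m,\cdot)$. This is a Borel relation, and it implies $D_c\subseteq D_{c'}$. Any
countably many codes are subsumed by a single code.

\begin{proposition}\label{Prop:game}
For every finite $F\subseteq T$ there is a continuous map $f_F:\Xi\times X\to X$
such that
\[
f_F(c,x)\in D_c\quad\text{and}\quad f_F(c,x)\res F=x\res F
\qquad\text{for all $c$ and $x$.}
\]
\end{proposition}

\begin{proof}
We may assume that $F$ is saturated. Write $T$ as an increasing union of finite
sets $T_m$ with $T_0=F$, and let $R_m$ be the finite set of pairs $(n,p)$ with
$n\le m$ and $\dom p\subseteq T_m$.

Consider the following game, in which player I builds $c\in\Xi$ and $x\in X$, and
player II builds $y\in X$. Player I opens with an assignment $a$ of values to the
leaves in $F$, which is binding on both $x$ and $y$. In round $m$, player I
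specifies the values of $c$ on $R_m$ not already given, and the values of $x$ on
the leaves in $T_{m+1}\smallsetminus T_m$. Then player II specifies the values of
$y$ on the same leaves. Player II wins if $y\in D_c$ and $y\res F=x\res F$.

A winning strategy for player II is a map $f_F$ of the required kind. So by (D5)
it suffices to show that player I has no winning strategy. Fix a strategy for
player I, with opening move $a$. To each $y\in[a]$ it responds with a code $c_y$
and a point $s(y)\in[a]$. The map $s$ is continuous, and $c_y\res R_m$ depends
only on the values of $y$ on the leaves in $T_m$.

We claim that $y\in D_{c_y}$ for comeager many $y\in[a]$. Given $n$ and a
condition $p\supseteq a$, choose $m\ge n$ with $\dom p\subseteq T_m$, and extend
$p$ to a condition $p'$ with domain $T_m$. Then $c_y(n,p')$ has the same value
$p''\supseteq p'$ for all $y\in[p']$. Hence every $y\in[p'']$ lies in
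$\bigcup_q[c_y(n,q)]$. So for each $n$ the set of $y$ with this last property
contains a fine open set dense in $[a]$, and the claim follows.

By Lemma \ref{Lem:fix} there is a point $y\in[a]$ with $y\in D_{c_y}$ and
$s(y)\res F=y\res F$. Playing this $y$ defeats the strategy.
\end{proof}

We fix these maps $f_F$ once and for all. Their continuity in $c$ will be used
together with the following form of the Baire property.

\begin{lemma}\label{Lem:BP}
Let $Y$ be Polish and let $B\subseteq Y\times X$ be Borel. There are a Borel map
$c_B:Y\to\Xi$ and Borel sets $W_p\subseteq Y$, $p\in P$, such that for all $y\in Y$
and $x\in D_{c_B(y)}$,
\[
(y,x)\in B\iff y\in W_p\text{ and }x\in[p]\text{ for some }p .
\]
\end{lemma}

\begin{proof}
The sets $B$ for which this holds include the rectangles $W\times[p]$ with $W$
Borel. They are closed under countable unions, by merging the codes. To pass from
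$B$ to its complement, let $W'_q$ be the set of $y$ such that $q$ is incompatible
with every $p$ for which $y\in W_p$. Adjoin to $c_B(y)$ the function which sends
a condition to its first extension $q$, in a fixed enumeration of $P$, such that
either $y\in W'_q$ or $q$ extends some $p$ with $y\in W_p$. The new code and the
sets $W'_q$ serve for the complement.
\end{proof}

\subsection{Small perturbations}

Let $\Gamma$ be the set of continuous maps $X\to X$. For $p\in P$, $\nu\in T$ and
$i<2$ put
\[
O(p,\nu,i)=\{g\in\Gamma: p\text{ forces }\{x:g(x)(\nu)=i\}\}.
\]
We give $\Gamma$ the topology generated by these sets together with the topology
of uniform convergence.

\begin{lemma}\label{Lem:Gamma}
\begin{enumerate}
\item $\Gamma$ is Polish.
\item The identity has a neighborhood consisting of maps $g$ for which $g^{-1}(J)$
is not $\Sig_\alpha$.
\item Given $g\in\Gamma$ and a neighborhood $N$ of $g$, there are a finite set
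$F_0\subseteq T$ and a code $c_0$ such that $g\circ f_F(c,\cdot)\in N$ whenever
$F\supseteq F_0$ and $c$ subsumes $c_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $\nu$ is a leaf then $O(p,\nu,i)$ is clopen in the uniform topology, in
which $g\mapsto g^{-1}(J_\nu)$ is locally constant. For the other nodes we have
\[
O(p,\nu,1)=\bigcap_nO(p,\nu_n,0),\qquad
O(p,\nu,0)=\Gamma\smallsetminus\bigcup_{q\supseteq p}O(q,\nu,1).
\]
So we may adjoin these countably many sets in order of the rank of $\nu$, taking
$i=1$ before $i=0$, and each is closed at the time it is adjoined. Now apply (D1).

(2) Let $p_i$ be the condition which gives the root the value $i$. If
$g\in O(p_0,o,0)\cap O(p_1,o,1)$ then $g^{-1}(J)$ differs from $J$ by a meager
set, and Corollary \ref{Cor:J} applies.

(3) It is enough to treat subbasic neighborhoods. Write $f=f_F(c,\cdot)$. For
$N=O(p,\nu,i)$, let $F_0=\dom p$ and choose $c_0$ so that $g(x)(\nu)=i$ for all
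$x\in[p]\cap D_{c_0}$. Since $f$ maps $[p]$ into $[p]\cap D_{c_0}$, we get
$g\circ f\in N$. A basic uniform neighborhood consists of the maps $g'$ such that
$g'(x)$ agrees with $g(x)$, for all $x$, on a given finite set of leaves. By
compactness these values of $g(x)$ depend only on $x\res F_0$ for some finite set
$F_0$ of leaves, and $f$ preserves $x\res F_0$.
\end{proof}

\section{Baire orders realized}\label{Sec:realized}

Proposition \ref{Prop:game} lets us simplify a given Borel set without simplifying
$J$, at the price of choosing a code. We shall make that choice a new coordinate.
Borel sets which depend on the new coordinate must then be simplified in their
turn, and so we need $\omega_1$ coordinates in all.

\subsection{Simplifying one set}

We retain the notation of Section \ref{Sec:tree}. For $1\le\xi<\omega_1$ let
\[
E_\xi=C(X,X^\xi)\times[T]^{<\omega}\times\Xi .
\]
The first factor is the space of continuous maps with the uniform topology, and
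the second is discrete, so $E_\xi$ is Polish. For $1\le\delta\le\omega_1$ put
\[
Y_\delta=\prod_{1\le\xi<\delta}E_\xi,\qquad Z_\delta=Y_\delta\times X^\delta .
\]
We write points of $Z_\delta$ as $(e,x)$, with $e=(e_\xi)$ and $x=(x_\xi)$, and we
identify a subset of $Z_\delta$ with its preimage in any later $Z_{\delta'}$. If
$e_\xi=(g,F,c)$, we say that $x$ \emph{obeys} $e_\xi$ provided that
\[
x\res\xi=g\bigl(f_F(c,x_\xi)\bigr).
\]
This is a closed condition on $e_\xi$ and $x\res(\xi+1)$.

A \emph{task of level $\xi$}, for $1\le\xi<\omega_1$, is a Borel set
$B\subseteq Z_\xi$. The level is regarded as part of the task.

\begin{proposition}\label{Prop:task}
For every task $B$ of level $\xi$ there are a Polish topology $\tau_B$ on
$Z_{\xi+1}$, finer than the product topology, and a map
$c_B:Y_\xi\times C(X,X^\xi)\to\Xi$, with the following properties.
\begin{enumerate}
\item $B$ is $\Sig_{\alpha+1}$ in $\tau_B$.
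\item Let $e\in Y_{\xi+1}$ and $e_\xi=(g,F,c)$, and suppose that $c$ subsumes
$c_B(e\res\xi,g)$. Then $\tau_B$ agrees with the product topology on
$\{e\}\times\{x:x\text{ obeys }e_\xi\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Apply Lemma \ref{Lem:BP} to the Borel set
\[
\{((e,g),w):(e,g(w))\in B\}\subseteq\bigl(Y_\xi\times C(X,X^\xi)\bigr)\times X
\]
to obtain $c_B$ and the sets $W_p$. Let $\Lambda$ be the Borel set of those
$e\in Y_{\xi+1}$ which satisfy the hypothesis of (2). Refine the topology of
$Y_{\xi+1}$ to a Polish topology in which $\Lambda$ and all the sets
$\{e:(e\res\xi,g)\in W_p\}$ are clopen; here and below $e_\xi=(g,F,c)$. Let $\tau$
be the product of this topology with that of $X^{\xi+1}$. The set
\[
M=\{(e,x):e\in\Lambda\text{ and $x$ obeys }e_\xi\}
\]
is $\tau$-closed. For $(e,x)\in M$ the point $w=f_F(c,x_\xi)$ lies in
$D_{c_B(e\res\xi,g)}$, and $x\res\xi=g(w)$. Therefore
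\[
(e,x)\in B\iff(e\res\xi,g)\in W_p\text{ and }f_F(c,x_\xi)\in[p]\text{ for some }p .
\]
Since $f_F$ is continuous and each $[p]$ is $\Sig_{\alpha+1}$, it follows that
$B\cap M$ is $\Sig_{\alpha+1}$ in $\tau$.

Let $\tau_B$ be the topological sum of $M$, with the topology $\tau$, and the
complement of $M$, with a Polish topology finer than $\tau$ in which
$B\smallsetminus M$ is clopen. Then (1) holds. So does (2), because the set in
question lies in $M$ and $e$ is constant on it.
\end{proof}

\subsection{Simplifying all sets}

Let $1\le\delta<\omega_1$, and let $\mathcal{T}$ be a countable set of tasks of
levels less than $\delta$. Let $\tau_{\delta,\mathcal{T}}$ be the topology on
$Z_\delta$ generated by the product topology and the $\tau_B$,
$B\in\mathcal{T}$. By (D1) and (D2) it is Polish and has the usual Borel sets. The
next proposition says that countably many tasks can be carried out without
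simplifying $J$.

\begin{proposition}\label{Prop:fusion}
The set $J^*=\{(e,x):x_0\in J\}$ is not $\Sig_\alpha$ in any of the topologies
$\tau_{\delta,\mathcal{T}}$.
\end{proposition}

\begin{proof}
By Lemma \ref{Lem:Gamma} there is a complete metric $d$ for $\Gamma$ such that
$g^{-1}(J)$ is not $\Sig_\alpha$ whenever $d(g,\mathrm{id})\le1$. Fix an injection
$n$ of $\delta$ into the positive integers with $n(0)=1$.

We construct by recursion a point $e\in Y_\delta$ and maps $g_\xi\in C(X,X^\xi)$
for $1\le\xi\le\delta$. For $\eta<\xi$ we write $g_\xi^\eta\in\Gamma$ for
coordinate $\eta$ of $g_\xi$. Let $g_1$ be the identity.

Suppose that $\xi<\delta$, and that $g_\xi$ and $e\res\xi$ have been defined. By
Lemma \ref{Lem:Gamma}(3) we can choose $F$ and $c$ so that, with
$f=f_F(c,\cdot)$,
\begin{enumerate}
\item[(a)] $c$ subsumes $c_B(e\res\xi,g_\xi)$ for each of the countably many
$B\in\mathcal{T}$ of level $\xi$, and
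\item[(b)] $d(g_\xi^\eta\circ f,\,g_\xi^\eta)<2^{-n(\xi)}$ for each of the finitely
many $\eta<\xi$ with $n(\eta)<n(\xi)$.
\end{enumerate}
Put
\[
e_\xi=(g_\xi,F,c),\qquad g_{\xi+1}(w)=\bigl(g_\xi(f(w)),\,w\bigr).
\]

At a limit ordinal $\lambda\le\delta$ put
$g_\lambda^\eta=\lim_{\xi\to\lambda}g_\xi^\eta$ for each $\eta<\lambda$, the limit
being taken in $\Gamma$. To see that it exists, let $m\ge n(\eta)$, and choose
$\xi_0$ with $\eta<\xi_0<\lambda$ such that $n(\zeta)>m$ whenever
$\xi_0\le\zeta<\lambda$. Using (b) at successors and the definition at limits,
induction on $\xi'$ gives
\[
d(g_\xi^\eta,g_{\xi'}^\eta)\le\sum_{\xi\le\zeta<\xi'}2^{-n(\zeta)}\le2^{-m},
\qquad\xi_0\le\xi\le\xi'<\lambda .
\]
So the net is Cauchy, and the construction is complete. Since (b) applies to
$\eta=0$ at every step, the same induction gives
$d(g_\delta^0,\mathrm{id})\le1$.

Next, $g_\xi(w)$ obeys $e_\eta$ for all $w\in X$ and $1\le\eta<\xi\le\delta$. For
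$\xi=\eta+1$ this is the definition. It persists at later successor steps, where
the old coordinates are merely composed with a map of $X$ into itself. And it
persists at limits, because obedience is a closed condition and convergence in
$\Gamma$ implies pointwise convergence.

Define $\varphi:X\to Z_\delta$ by $\varphi(w)=(e,g_\delta(w))$. This map is
continuous for the product topology. By (a), the preceding paragraph, and
Proposition \ref{Prop:task}(2), it is continuous for each $\tau_B$ with
$B\in\mathcal{T}$. Hence it is continuous for $\tau_{\delta,\mathcal{T}}$. But
$\varphi^{-1}(J^*)=(g_\delta^0)^{-1}(J)$ is not $\Sig_\alpha$, so neither is
$J^*$.
\end{proof}

\subsection{Every order occurs}\label{Sub:main}

\begin{theorem}\label{Thm:sigma}
Every ordinal $\gamma$ with $1\le\gamma\le\omega_1$ is the length of a regular
$\sigma$-frame. It may be taken to be the union of a countably directed family of
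Polish pieces, and to have cardinality at most $2^{\aleph_0}$.
\end{theorem}

\begin{proof}
A one-point space gives length $1$, and the Cantor space gives length $\omega_1$.

Let $\gamma=\alpha+1$ with $1\le\alpha<\omega_1$. The topologies
$\tau_{\delta,\mathcal{T}}$ pull back to a countably directed family of
$2^{\aleph_0}$ Polish pieces on $Z_{\omega_1}$. Let $A$ be their union. By Lemma
\ref{Lem:polish}, $\BB A$ is the union of the algebras $\Bor Z_\delta$,
$\delta<\omega_1$. Thus every element of $\BB A$ is a task, and lies in
$\Sigma_{\alpha+1}A$ by Proposition \ref{Prop:task}(1). On the other hand,
$J^*\notin\Sigma_\alpha A$ by Lemma \ref{Lem:polish} and Proposition
\ref{Prop:fusion}. So $A$ has length $\alpha+1$.

If $\gamma$ is a countable limit, choose successor ordinals $\gamma_n$ increasing
to $\gamma$, and $\sigma$-frames $A_n$ of length $\gamma_n$ on pairwise disjoint
sets. Let $A$ consist of the unions $\bigcup_na_n$ with $a_n\in A_n$. Countable
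sums of Polish spaces are Polish, so Lemma \ref{Lem:polish} applies to $A$. Every
element of $\BB A$ is a countable union of sets from the classes
$\Sigma_{\gamma_n}A$, and hence lies in $\Sigma_\gamma A$. Restriction to the
summands shows that no smaller class suffices.
\end{proof}

\begin{theorem}\label{Thm:main}
Every ordinal $\alpha\le\omega_1$ is the Baire order of a $\W$-object $G$ of
cardinality $2^{\aleph_0}$. Moreover, $G$ and $\beta G$ may be taken to be vector
lattices of real-valued functions on a set, in which pointwise limits have their
ordinary meaning.
\end{theorem}

\begin{proof}
Let $A$ be the $\sigma$-frame of Theorem \ref{Thm:sigma}, of length $\alpha+1$ if
$\alpha$ is countable and of length $\omega_1$ otherwise, and put
$G=\mathcal{R}A$. Its order is $\alpha$ by Proposition \ref{Prop:LH}. By Lemma
\ref{Lem:polish}, $\BB A$ is a $\sigma$-algebra of sets, so
$\beta G=\mathcal{R}\BB A$ is the corresponding lattice of measurable functions.
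\end{proof}

In \cite{BWZ} the $P$-frame reflection of a frame $L$ is obtained by iteration.
One starts with $L_0=L$, forms $L_{\gamma+1}$ by freely complementing the cozero
elements of $L_\gamma$, and takes colimits at limit stages.

\begin{corollary}
For every $\alpha\le\omega_1$ there is a regular Lindel\"of frame $L$ such that
$L_\alpha$ is the first $P$-frame in this sequence.
\end{corollary}

\begin{proof}
Take $L=\mathcal{H}A$, where $A$ has length $1+\alpha$. The classes
$\Sigma_\gamma A$ with $\gamma>1$ are generated by complemented elements, and so
are regular. Since $\mathcal{H}$ is left adjoint to the forgetful functor from
frames to $\sigma$-frames, induction gives
$L_\gamma\cong\mathcal{H}\Sigma_{1+\gamma}A$. This is a $P$-frame iff
$\Sigma_{1+\gamma}A$ is boolean.
\end{proof}

The sequence of coordinates in our construction is uncountable, as Theorem
\ref{Thm:sep} says that something must be. The construction does not present $G$
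as the full lattice of continuous functions on a space, and we leave the following
question open.

\begin{question}
Is every countable ordinal the Baire order, in the present sense, of
$\mathcal{C}Y$ for some Tychonoff space $Y$? Can $Y$ be Lindel\"of?
\end{question}

\subsection{Larger cardinals}\label{Sub:kappa}

Theorem \ref{Thm:sigma} was proved in ZFC, and so it holds in every boolean-valued
model. That is enough to settle the problem for all $\kappa$.

\begin{theorem}\label{Thm:kappa}
Let $\kappa$ be regular and uncountable. For every $\alpha\le\kappa$ there is a
regular $\kappa$-frame whose congruence tower first becomes boolean at stage
$\alpha$.
\end{theorem}

\begin{proof}
We must find a regular $\kappa$-frame of length $\gamma=1+\alpha$. Let
$\mathbb{B}$ be the completion of the L\'evy collapse
$\mathrm{Col}(\omega,{<}\kappa)$. It satisfies the $\kappa$-chain condition and
forces that $\kappa=\omega_1$. By Theorem \ref{Thm:sigma} there is a name $\dot A$
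which is forced to be a nontrivial regular $\sigma$-frame of length $\gamma$.

For a name $\dot S$ let $\dot S^\#$ be the set of names forced to belong to
$\dot S$, two being identified if they are forced to be equal. Sets of size less
than $\kappa$ become countable in the extension. Hence $A=\dot A^\#$ is a regular
$\kappa$-frame and $D=(\BB\dot A)^\#$ is a boolean $\kappa$-frame containing it,
the operations being computed inside the model. We identify $t\in\mathbb{B}$ with
the element of $A$ which is $\top$ with truth value $t$ and $\bot$ otherwise.

We claim that, for $1\le\delta\le\kappa$, the class $\Sigma_\delta$ generated by
$A$ in $D$ is $(\Sigma_\delta\dot A)^\#$. This is clear for $\delta=1$, and for
$\delta>1$ it follows at once by induction that the former is contained in the
latter. Conversely, let $u\in(\Sigma_\delta\dot A)^\#$. There are names $a_n$,
$b_n$ and $\dot\delta_n$ for which it is forced that
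\[
u=\bigvee_n(a_n\wedge\neg b_n),\qquad
a_n,b_n\in\Sigma_{\dot\delta_n}\dot A,\qquad\dot\delta_n<\delta .
\]
For each $n$ choose a maximal antichain deciding $\dot\delta_n$; it has size less
than $\kappa$. If a member $t$ of this antichain decides $\dot\delta_n$ to be
$\delta'$, then $t\wedge a_n$ and $t\wedge b_n$ lie in
$(\Sigma_{\delta'}\dot A)^\#$. And $u$ is the join of the elements
$(t\wedge a_n)\wedge\neg(t\wedge b_n)$, which are fewer than $\kappa$ in number.
This proves the claim. In particular, $A$ generates $D$.

It remains to show that $D$ is the boolean reflection of $A$. Let $h$ be a
morphism from $A$ to a boolean $\kappa$-frame $E$, and let $\overline E$ be the
completion of $E$. On $\mathbb{B}$ the map $h$ preserves joins of size less than
$\kappa$, and therefore all joins, by the chain condition. By the factorization
theorem for complete boolean homomorphisms (\cite{ST}), we may write
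$\overline E=\dot E^\#$ for a name $\dot E$ of a complete, possibly trivial,
boolean algebra, in such a way that $t$ forces $u=u'$ iff
$h(t)\wedge u=h(t)\wedge u'$.

If $t$ forces $a=a'$, where $a,a'\in A$, then $t\wedge a=t\wedge a'$, and so $t$
forces $h(a)=h(a')$. Thus $h$ is induced by a name for a map $\dot A\to\dot E$.
This map is forced to be a $\sigma$-frame morphism, because every sequence in the
model is given by a sequence of names. Extending it over $\BB\dot A$ inside the
model, we obtain a $\kappa$-frame morphism $D\to\overline E$ which extends $h$.
Since $A$ generates $D$, this extension is unique and takes its values in $E$.

So $D=\BB A$. By the claim, $\Sigma_\delta A=\BB A$ iff it is forced that
$\Sigma_\delta\dot A=\BB\dot A$, that is, iff $\delta\ge\gamma$.
\end{proof}

\end{document}
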